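\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{A short proof of magnetic transport \\ in a perturbed parabolic channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a planar charged particle in a homogeneous
magnetic field and a parabolic channel, perturbed by a potential $W$.
Exner, Joye and Kova\v{r}\'{\i}k proved that if $W$ and $x\pd_xW$ are
small, certain intervals between the modified Landau levels are free of
eigenvalues, and that the spectrum there is absolutely continuous under
further conditions on $W$. We derive both claims from one inequality and
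one identity for the dilations along the channel, using neither spectral
cutoffs nor the abstract theorems of conjugate operator theory. The
argument covers a larger set of energies and needs no smoothness of $W$
across the channel.
\end{abstract}

\section{Introduction}

Halperin observed in 1982 that a boundary makes a two-dimensional
electron gas in a magnetic field conduct \cite{halp}. For a single
boundary, the stability of this effect under weak impurities was later
established by positive commutator methods \cite{mmp,dbp,fgw}. These
proofs exploit the fact that the current has a definite direction.

A channel carries currents both ways, and so calls for a different
argument. Exner, Joye and Kova\v{r}\'{\i}k \cite{ejk} found one for the
operator
\begin{equation}\label{ham}
H=H_0+W(x,y)\,,\qquad H_0=p_y^2+(p_x+By)^2+\omega^2y^2
\end{equation}
on $L^2(\R^2)$, where $p_x=-i\pd_x$, $p_y=-i\pd_y$, $B\ge0$ and
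$\omega>0$. Their main result, \cite[Thm.~4.3]{ejk}, excludes eigenvalues
from explicit energy intervals when $W$ and $x\pd_xW$ are small. It also
excludes singular continuous spectrum if four expressions involving
second derivatives of $W$ are bounded. Subsequent work on two-edge
systems \cite{hs,brs,bhrs} treats other confinements, with periodic or
decaying perturbations, and relies on the abstract Mourre theorem as
well. Our purpose is to give a short and self-contained proof of the main
result of \cite{ejk}. The periodic perturbations which are also studied
there will not concern us.

Let us explain where the simplification comes from. The conjugate
operator of \cite{ejk} is $A+\mu p_xp_y$, where $A=\frac12(xp_x+p_xx)$
and $\mu=B/(B^2+\omega^2)$. The second term makes the commutator with
$H_0$ positive. However, it complicates the unitary group, and it brings
transverse derivatives of $W$ into the double commutator. The proof
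accordingly consists of an appendix on relative bounds, two regularity
lemmas, and two lemmas giving a Mourre estimate through a comparison of
spectral projections of $H$ and $H_0$. After that the virial and Mourre
theorems are invoked.

We work with $A$ alone, so that regularity is read off from the
substitution $x\to e^tx$. The omitted term is $H_0$-bounded, hence its
commutator with $H_0$ is small on approximate eigenvectors. In
Section~\ref{s:dil} we combine this with the triangle inequality to get a
lower bound on $[H,iA]$ valid on the \emph{whole} domain of $H$, and we
prove a virial identity with a source term. In Section~\ref{s:spec} the
identity without source excludes eigenvalues, and the identity with
source bounds the resolvent. The outcome is Theorem~\ref{main}, which
contains the result of \cite{ejk} with its original constants, see
Corollary~\ref{orig}.

Several of the ingredients are borrowed. Longitudinal dilations were
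applied to waveguides in \cite{kt} and, closest to the present setting,
to a magnetic Dirichlet strip with relatively compact perturbations in
\cite{brs}; there the positivity comes from a separation of the band
functions. De Bi\`evre and Pul\'e \cite{dbp} pointed out for the
half-plane that using the position instead of the guiding center avoids
derivatives of $W$. Writing the velocity in terms of a commutator with
the transverse momentum is a familiar device for edge currents,
cf.~\cite{fgw,hs}. The difference quotient in Lemma~\ref{virial} is
Weidmann's \cite{weid}. Finally, Lemma~\ref{lap} follows Mourre's method
of differential inequalities \cite{mourre}, with the commutator not cut
off in energy, as in \cite{bkm,ggm}. No result of these papers is
assumed below.

\section{Dilations along the channel}\label{s:dil}

The potential $W$ is real, and its derivatives are taken in the sense of
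distributions. Of the conditions
\begin{itemize}
\item[$(a)$] $W_0:=\|W\|_\infty<\infty$ and
$W_0':=\|x\pd_xW\|_\infty<\infty$,
\item[$(b)$] $\|x^2\pd_x^2W\|_\infty<\infty$,
\end{itemize}
the first is in force throughout, and the second only where indicated.
Scalar products are linear in the second argument, $S$ is the Schwartz
space on $\R^2$, and
$$
\alpha=\sqrt{B^2+\omega^2}\,,\qquad \beta=\frac{\omega^2}{\alpha^2}\,,
\qquad \mu=\frac{B}{\alpha^2}\,,\qquad
b=\frac{\mu}{\sqrt\beta}=\frac{B}{\alpha\omega}\,.
$$

\subsection{The free channel}

Completing the square we find
$$
H_0=L+\beta p_x^2\,,\qquad L=p_y^2+\alpha^2Y^2\,,\qquad Y=y+\mu p_x\,.
$$
A Fourier transformation in $x$ followed by a shift in $y$, both of which
preserve $S$, turns $p_x$ into multiplication by the first variable and
$L$ into a harmonic oscillator in the second. Thus $S$ is a core for
$H_0$, the operators $L$ and $p_x$ are simultaneously diagonalized, and
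the spectrum of $L$ is the set $\Lambda=\{\alpha,3\alpha,5\alpha,\dots\}$
of modified Landau levels. We put $d(\lambda)={\rm dist}(\lambda,\Lambda)$
and equip $\DD=D(H_0)=D(H)$ with the norm
$\|u\|_+=\|H_0u\|\ge\alpha\|u\|$.

For $\ell\in\Lambda$, $s\ge0$ and $\lambda\in\R$ one has
$$
s\le\ell+s\,,\qquad 4\ell s\le(\ell+s)^2\,,\qquad
s\ge d(\lambda)-|\ell+s-\lambda|\,.
$$
Substituting $L$ for $\ell$ and $\beta p_x^2$ for $s$, we get for $u\in S$
\begin{gather}
\beta\|p_x^2u\|\le\|u\|_+\,,\label{e1}\\
\|p_xp_yu\|^2+\alpha^2\|p_xYu\|^2=(Lu,p_x^2u)
\le\frac{1}{4\beta}\,\|u\|_+^2\,,\label{e2}\\
(u,\beta p_x^2u)\ge d(\lambda)\|u\|^2-\|u\|\,\|(H_0-\lambda)u\|\,.
\label{e3}
\end{gather}
In particular, $p_x^2$ and $yp_x=p_xY-\mu p_x^2$ extend to bounded
operators from $\DD$ to $L^2$.

\subsection{The virial identity}

Consider the unitary group $(U_tu)(x,y)=e^{t/2}u(e^tx,y)$. It preserves
$S$, and $t^{-1}(U_tf-f)\to iAf$ in $L^2$ as $t\to0$ for $f\in S$. On $S$
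we have
$$
U_{-t}HU_t=H_0+(e^{2t}-1)\,p_x^2+2B(e^t-1)\,yp_x+W(e^{-t}x,y)\,.
$$
The right-hand side is bounded from $\DD$ to $L^2$. Since $H$ is closed
and $S$ is a core, $U_t$ preserves $\DD$ and the formula holds there.

If $V$ and $x\pd_xV$ are bounded functions, then
$$
U_{-t}VU_t-V=-\int_0^tU_{-s}\,(x\pd_xV)\,U_s\,{\rm d}s\,,
$$
as one sees by differentiating matrix elements between test functions.
The integrand is strongly continuous, so $U_{-t}VU_t$ is strongly
differentiable. We apply this to $V=W$ and, under $(b)$, to $V=x\pd_xW$.
It follows that, on each vector of $\DD$,
\begin{align*}
M&:=\frac{\rm d}{{\rm d}t}\,U_{-t}HU_t\Big|_{t=0}
=2p_x^2+2Byp_x-x\pd_xW\,,\\
N&:=\frac{\rm d}{{\rm d}t}\,U_{-t}MU_t\Big|_{t=0}
=4p_x^2+2Byp_x+x\pd_xW+x^2\pd_x^2W\,,
\end{align*}
the second line requiring $(b)$. Both operators are symmetric, and
bounded from $\DD$ to $L^2$. For $\lambda\in\R$ and $\eta,\tau\ge0$ we
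define on $\DD$
$$
T_\pm=H-\lambda\mp i(\eta+\tau M)\,,
$$
so that $(v,T_+u)=(T_-v,u)$.

\begin{lem}\label{virial}
Suppose that $u,v\in\DD$ and $T_+u=T_-v=f\in S$. Under $(b)$ we have
\begin{equation}\label{vir}
(v,Mu)=i\tau\,(v,Nu)-(iAf,u)-(v,iAf)\,.
\end{equation}
For $\tau=0$ the term with $N$ is absent and $(b)$ is not needed.
\end{lem}

{\it Proof:} The two equations give
\begin{align*}
\big(U_{-t}v,(U_{-t}T_+U_t-T_+)u\big)&=(T_-v,U_tu)-(v,U_tT_+u)\\
&=(U_{-t}f,u)-(v,U_tf)\,.
\end{align*}
All these expressions vanish at $t=0$. Divide by $t$ and let $t\to0$; the
left-hand side tends to $(v,(M-i\tau N)u)$. \quad\QED

\subsection{A lower bound on the commutator}

The energies we can treat form the open set
$\Omega=\{\lambda\in\R:\kappa(\lambda)>0\}$, where
\begin{equation}\label{kappa}
\kappa(\lambda)=2d(\lambda)-2W_0-W_0'-b\,W_0\,(|\lambda|+W_0)\,.
\end{equation}

\begin{lem}\label{pos}
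For each compact interval $J\subset\Omega$ there are $C_1,C_2>0$ such that
\begin{equation}\label{coer}
\|u\|_+^2\le C_1\,(u,Mu)+C_2\,\|(H-\lambda)u\|^2
\qquad\text{for all } u\in\DD,\ \lambda\in J\,.
\end{equation}
\end{lem}

{\it Proof:} By density and homogeneity we may take $u\in S$ with
$\|u\|=1$. Put $r=\|(H_0-\lambda)u\|$ and $\rho=\|(H-\lambda)u\|$, so that
$r\le W_0+\rho$ and $\|u\|_+\le|\lambda|+r$. From
$[H_0,ip_xp_y]=-2\alpha^2p_xY$ we obtain
$$
M=2\beta p_x^2-\mu\,[H_0-\lambda,ip_xp_y]-x\pd_xW\,.
$$
By (\ref{e2}), the expectation of the middle term has modulus at most
$2\mu r\|p_xp_yu\|\le br\|u\|_+$. Using (\ref{e3}) for the first term, we
arrive at
\begin{align*}
(u,Mu)&\ge2d(\lambda)-2r-br(|\lambda|+r)-W_0'\\
&\ge\kappa(\lambda)-C(\rho+\rho^2)\ \ge\ \tfrac12\min_J\kappa-C'\rho^2\,,
\end{align*}
with constants independent of $u$ and $\lambda\in J$. Since
$\min_J\kappa>0$ and $\|u\|_+^2\le C''(1+\rho^2)$, this gives
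(\ref{coer}). \quad\QED

\section{The spectrum between the Landau levels}\label{s:spec}

The two lemmas already rule out eigenvalues in $\Omega$. To deal with the
singular continuous spectrum we use them once more, now with $\tau>0$.

\begin{lem}\label{lap}
Assume $(b)$. If $J\subset\Omega$ is a compact interval and $f\in S$, then
$$
\sup_{\lambda\in J,\ \eta>0}\big|(f,(H-\lambda-i\eta)^{-1}f)\big|<\infty\,.
$$
\end{lem}

{\it Proof:} Fix $\lambda\in J$ and $\eta>0$. The constants $C$ and
$\tau_0$ below do not depend on $\lambda$, $\eta$ or $\tau$. For
$w\in\DD$ we have
\begin{gather*}
\tau(w,Mw)\le\mp\,{\rm Im}\,(w,T_\pm w)\le|(w,T_\pm w)|\,,\\
\|(H-\lambda)w\|\le\|(H-\lambda\mp i\eta)w\|\le\|T_\pm w\|+C\tau\|w\|_+\,.
\end{gather*}
Insert these into (\ref{coer}). If $0<\tau\le\tau_0$ with $\tau_0\le1$
small enough, the term $C\tau^2\|w\|_+^2$ is absorbed on the left, and
\begin{equation}\label{apriori}
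\|w\|_+^2\le C\big(\tau^{-1}|(w,T_\pm w)|+\|T_\pm w\|^2\big)\,,
\quad\text{hence}\quad \|w\|_+\le C\tau^{-1}\|T_\pm w\|\,.
\end{equation}
The maps $T_\pm:\DD\to L^2$ are invertible at $\tau=0$, and so by the
Neumann series for $\tau$ up to some $\tau_1>0$. On $[\tau_1,\tau_0]$ the
inverses, where they exist, have norm at most $C/\tau_1$. The Neumann
series therefore carries invertibility up to $\tau_0$ in steps of fixed
length.

For $0\le\tau\le\tau_0$ we can thus set $u=T_+^{-1}f$, $v=T_-^{-1}f$ and
$$
F(\tau)=(f,u)=(v,f)\,.
$$
This function is smooth on $[0,\tau_0]$, with
$F'=(f,T_+^{-1}\,iM\,T_+^{-1}f)=i(v,Mu)$. By (\ref{apriori}), both
$\|u\|_+^2$ and $\|v\|_+^2$ are at most $C\tau^{-1}(1+|F|)$, so
(\ref{vir}) yields
$$
|F'|\le C\tau\|u\|_+\|v\|+\|Af\|\,(\|u\|+\|v\|)
\le C\tau^{-1/2}\,(1+|F|)\,.
$$
Integration gives $1+|F(0)|\le e^{2C}(1+|F(\tau_0)|)$, while
$|F(\tau_0)|\le C/\tau_0$ by (\ref{apriori}). As $F(0)$ is the matrix
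element in question, the proof is complete. \quad\QED

\vspace{3mm}

We can now collect the results.

\begin{thm}\label{main}
Let $W$ satisfy $(a)$, and let $\Omega$ be the set where the function
$(\ref{kappa})$ is positive. Then
\begin{itemize}
\item[$(1)$] no point of $\Omega$ is an eigenvalue of $H$;
\item[$(2)$] if $(b)$ holds too, the spectrum of $H$ in $\Omega$ is purely
absolutely continuous.
\end{itemize}
\end{thm}

{\it Proof:} (1) Let $Hu=\lambda u$ with $\lambda\in\Omega$.
Lemma~\ref{virial} with $v=u$, $f=0$ and $\eta=\tau=0$ gives $(u,Mu)=0$,
so $u=0$ by Lemma~\ref{pos}.

(2) Let $\nu$ be the spectral measure of $H$ for a vector $f\in S$, and
let $J\subset\Omega$ be a compact interval. By Lemma~\ref{lap},
$$
\nu([\lambda-\eta,\lambda+\eta])
\le2\eta\,{\rm Im}\,(f,(H-\lambda-i\eta)^{-1}f)\le C\eta
$$
for all $\lambda\in J$ and $\eta>0$. Hence $\nu$ is absolutely continuous
on every such $J$, and so on $\Omega$. The spectral projection of a Borel
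set $Z\subset\Omega$ of Lebesgue measure zero therefore annihilates $S$,
and vanishes by density. \quad\QED

\vspace{3mm}

It remains to compare the hypotheses with those of \cite{ejk}. The latter
involve a number $c$, chosen among other things so that
$\|\pd_y^2H_0^{-1}\|\le c$. Testing this on $e^{iny}\varphi$ with
$\varphi\in S$ and $n\to\infty$ shows that $c\ge1$. The following
statement thus covers \cite[Thm.~4.3]{ejk} for every admissible $c$.

\begin{cor}\label{orig}
Let $c\ge1$, $C(\omega,B)=c\,(1+\alpha^2)/\omega^2$, $\delta,\eps>0$ and
$E\in\R$. Suppose that $W_0<\alpha$ and
\begin{gather*}
W_0<\frac{\delta}{2\,(\delta\alpha^{-1}+\beta\,C(\omega,B))\,(1+E\eps^{-1})}\,,
\tag{I}\\
W_0'+B\alpha^{-2}\sqrt{c\,C(\omega,B)}\;W_0\,(E+W_0)<\delta/2\,.\tag{II}
\end{gather*}
Then the set $\Delta=\{\lambda\le E:\ d(\lambda)>\delta+\eps\}$ contains
no eigenvalue of $H$. If $x^2\pd_x^2W$ is bounded, the spectrum of $H$ in
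$\Delta$ is purely absolutely continuous.
\end{cor}

{\it Proof:} Since $H\ge\alpha-W_0>0$, it is enough to show that each
$\lambda\in\Delta$ with $\lambda\ge0$ lies in $\Omega$. In that case
$E\ge0$, and as $\beta\,C(\omega,B)\ge1$, condition (I) gives
$2W_0<\delta$. Furthermore $B\alpha^{-2}\sqrt{c\,C(\omega,B)}\ge b$, so
(II) gives $W_0'+bW_0(\lambda+W_0)<\delta/2$. Consequently
$\kappa(\lambda)>2\delta-\delta-\delta/2>0$. \quad\QED

\vspace{3mm}

\noindent{\bf Remark:} For absolute continuity, \cite{ejk} requires in
addition that $W\in C^2(\R^2)$ and that $\pd_x^2W$, $\pd_y^2W$ and
$\pd_x\pd_yW$ be bounded. None of this was used here. We do keep the bound
on $x\pd_xW$, so impurities spread homogeneously along the whole channel
remain outside the scope of the method.

\vspace{3mm}

Finally, strong confinement can be read off from (\ref{kappa}), because
$b\le B/\omega^2$. In \cite[Cor.~4.1]{ejk} one reaches energies of order
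$\omega$ and removes neighbourhoods of the levels whose width is also of
order $\omega$. Both orders improve.

\begin{cor}
Fix $B$, a potential satisfying $(a)$, and $\delta>W_0+\frac12W_0'$. There
is $\gamma>0$ such that, for all large $\omega$, the conclusions of
Theorem~$\ref{main}$ apply to the set
$\{0\le\lambda\le\gamma\omega^2:\ d(\lambda)\ge\delta\}$.
\end{cor}

{\it Proof:} On this set
$\kappa\ge(2\delta-2W_0-W_0')-BW_0(\gamma+W_0\,\omega^{-2})$, which is
positive for small $\gamma$ and large $\omega$. \quad\QED

\end{document}
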